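\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rmq}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title{Global existence for relativistic viscous fluids at large Reynolds number and convergence towards incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct global solutions with arbitrarily large Reynolds number for the causal first-order equations of relativistic viscous fluids, and we prove their incompressible limit. In two space dimensions, it suffices that the Mach number lie below a fixed negative power of the Reynolds number. The rescaled solutions converge, on the whole time axis, to any prescribed finite-energy Navier-Stokes flow. Smooth Euler flows are obtained when the Reynolds number diverges. In three space dimensions, the solutions live as long as the strong solution of the limit system.

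The earlier global theory covers small Reynolds numbers, and the limit had been derived formally in \cite{BMW,FO}. Our proofs adapt the energy method of \cite{H} for the damped wave approximation of the Navier-Stokes equations.
\end{abstract}

\section{Introduction}
We begin with the equations of a viscous fluid in Minkowski space $\R^{1+d}$, $d\in\{2,3\}$, with metric $g=\operatorname{diag}(-1,1,\dots,1)$:
\begin{equation}\label{rel}
\left\{\begin{array}{l}
\partial_\alpha\big((e+p)u^\alpha u^\beta+p\,g^{\alpha\beta}+T_1^{\alpha\beta}\big)=0,\\[2pt]
\partial_\alpha\big(nu^\alpha+J_1^\alpha\big)=0,\qquad u^\alpha u_\alpha=-1.
\end{array}\right.
\end{equation}
Here $e$ is the energy density, $n$ the charge density, $u=(u^0,\vec u)$ the velocity and $p=p(e,n)$ a smooth pressure law. The corrections $T_1,J_1$ are linear in the first derivatives of $(e,n,u)$, with coefficients depending smoothly on the state. They are covariant under Lorentz transformations and space reflections. For an uncharged fluid one deletes $n$, its equation and the unknown $\vartheta$ below.

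The corrections of Eckart and of Landau and Lifshitz are acausal and unstable \cite{HL}. Freist\"uhler and Temple \cite{FT}, Bemfica, Disconzi and Noronha \cite{BDN} and Kovtun \cite{K} (see also \cite{HK}) found others, for which \eqref{rel} is a causal system of quasilinear damped wave equations.

Fix a state at rest $(\bar e,\bar n)$, in units such that $\bar e+\bar p=1$, with $c_s^2:=\bar p_e+\bar n\bar p_n>0$. Put $E=(e+p)(u^0)^2-p$. Near this state we may take as unknown $U=(\varpi,m,\vartheta)$, where
\[
\varpi=\bar p_e(E-\bar e)+\bar p_n(nu^0-\bar n),\qquad m=(e+p)u^0\vec u,\qquad
\vartheta=nu^0-\bar n-\bar n(E-\bar e).
\]
The ideal fluxes of $E$, $m$, $nu^0$ are $m$, $\frac{m\otimes m}{E+p}+pI$, $\frac{nu^0m}{E+p}$. So the Cauchy problem for \eqref{rel} becomes
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_tU+A(\nabla)U+\dv G(U)=\partial_\alpha\big(B^{\alpha\beta}(U)\partial_\beta U\big),\\[2pt]
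(U,\partial_tU)|_{t=0}=(U_0,U_1),
\end{array}\right.
\end{equation}
with $A(\nabla)U=(c_s^2\dv m,\nabla\varpi,0)$ and $G=G_2+O(|U|^3)$. The map $G_2$ is quadratic. Its $m$-component is $m\otimes m$ plus a multiple of $I$, and its $\vartheta$-component is $(\vartheta-\bar n\varpi)m$. Set
\[
\Theta=-B^{00}(0),\qquad B(U;\zeta)=B^{\alpha\beta}(U)\zeta_\alpha\zeta_\beta,\qquad P(z,\xi)=zI+A(i\xi)-B(0;z,i\xi).
\]
Throughout, we assume hyperbolicity and mode stability in the following form.
\begin{itemize}
\item[(H)] $\Theta$ is invertible. For $U$ near $0$ and $|\omega|=1$, the roots $\lambda$ of $\det B(U;\lambda,\omega)$ are real, and their multiplicities are constant and equal to $\dim\ker B(U;\lambda,\omega)$.
\item[(S)] The eigenvalues of $\Theta$ have positive real parts, and for some $c>0$ all roots $z$ of $\det P(z,\xi)$ satisfy $\re z\le-c|\xi|^2/(1+|\xi|^2)$.
\end{itemize}

In \cite{BDRS}, Bemfica, Disconzi, Rodriguez and Shao proved local well-posedness in Sobolev spaces for conformal fluids. In \cite{FS}, Freist\"uhler and Sroczinski obtained decay estimates for linear systems of this type. Sroczinski \cite{S} then proved global existence for $d\ge3$ and data that are small in $H^s\cap L^1$. Such data have a small Reynolds number.

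In \cite{BMW}, Bhattacharyya, Minwalla and Wadia, and in \cite{FO}, Fouxon and Oz, considered slow flows on large scales,
\begin{equation}\label{scaling}
U^\eps(t,x)=\eps V^\eps(\eps^2t,\eps x).
\end{equation}
Their formal expansions predict that $V^\eps$ tends to an incompressible flow. To write the limit system, let $\PP U=(0,\PP m,\vartheta)$, where $\PP m$ is the Leray projection of $m$. For $v=(0,v_m,v_\vartheta)$, it reads
\begin{equation}\label{ns}
\partial_tv+\PP(v_m\cdot\nabla v)=\D\Delta v,\qquad v=\PP v,\qquad v|_{t=0}=v_0,
\end{equation}
with $\D=\operatorname{diag}(0,\nu I,\nu')$. The constants $\nu,\nu'>0$ are the diffusivities of the shear and charge modes (Lemma \ref{linear}). Thus $v_m$ solves the Navier-Stokes equations and carries the scalar $v_\vartheta$. This limit links gravity with incompressible fluid dynamics, and it has motivated numerical studies of planar relativistic turbulence \cite{CL}. To our knowledge it has not been proved, and no global existence theorem is known for \eqref{rel} with finite-energy data at large Reynolds number.

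For the semilinear model $\eps\partial_{tt}u+\partial_tu-\Delta u=-\PP\dv(u\otimes u)$, the corresponding questions were treated by Brenier, Natalini and Puel \cite{BNP}, Paicu and Raugel \cite{PR} and Hachicha \cite{H}; see \cite{BN} for a vector BGK model. At fixed Reynolds number, they were treated by Danchin \cite{Da} for classical compressible fluids and by Gallagher and Tristani \cite{GT} for the Boltzmann equation.

We answer both questions for \eqref{sys}. Write $\partial=(\partial_t,\nabla)$ and
\[
M=1+\|U_0\|_{L^2},\qquad \eta=\|(U_1,\nabla U_0)\|_{H^3},\qquad
\|f\|_{\X_T}=\|f\|_{L^\infty(0,T;L^2)}+\|\nabla f\|_{L^2(0,T;L^2)}.
\]
All data belong to $H^4\times H^3$, and for a solution we require $(U,\partial_tU)$ to be continuous in this space.

\begin{thm}\label{th2d}
Let $d=2$. There are $c_0,C>0$, depending only on the system, with the following properties.
\begin{enumerate}
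\item[(i)] If $\eta M^{250}\le c_0$, then \eqref{sys} has a unique global solution, and
\[
\|U\|_{\X_\infty}\le CM^2,\qquad \sup_{t\ge0}\|\partial U(t)\|_{H^3}\le CM^3\eta .
\]
\item[(ii)] If moreover $v$ is the finite-energy solution of \eqref{ns} with $v_0=\PP v_0\in L^2$, then
\begin{equation}\label{error}
\|\PP U-v\|_{\X_\infty}+\|U-v\|_{L^4(\R_+\times\R^2)}\le C\big(\|\PP U_0-v_0\|_{L^2}+M^4\eta^{\frac1{50}}\big)e^{C\|v_0\|_{L^2}^4}.
\end{equation}
In particular, suppose that $V^\eps(0)$ is bounded in $L^2$, that $\PP V^\eps(0)\to v_0$ in $L^2$ and that $\eta^\eps\to0$. Then $V^\eps\to v$ in $L^4(\R_+\times\R^2)$ and $\PP V^\eps\to v$ in $\X_\infty$.
\item[(iii)] Let $V_0\in H^4$, and let $v^E$ solve the Euler system, that is \eqref{ns} with $\D=0$, with data $\PP V_0$. Let $R\ge1$, $U_0(x)=\eps V_0(\eps x/R)$ and $\|U_1\|_{H^3}\le\eps$. If $\eps R^{250}$ is small enough, depending on $V_0$, then the solution $U(t,x)=\eps V(\eps^2t/R,\eps x/R)$ is global and, for every $T>0$,
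\[
\sup_{0\le t\le T}\|\PP V(t)-v^E(t)\|_{L^2}\le C(T,V_0)R^{-\frac12}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{th3d}
Let $d=3$ and $0<T_*\le\infty$. Let $v$ solve \eqref{ns} with $v,\nabla v\in\X_{T_*}$. Assume that $V^\eps(0)$ is bounded in $L^2$, that $\PP V^\eps(0)\to v_0$ in $L^2$ and that $\eta^\eps=O(\eps^{1/2})$. Then, for small $\eps$, the solution $U^\eps$ of \eqref{sys} exists on $[0,T_*/\eps^2)$, and
\[
\PP V^\eps\to v\ \text{ in }\X_{T_*},\qquad V^\eps\to v\ \text{ in }L^4(0,T_*;L^3\cap L^6).
\]
\end{thm}

\begin{rmq}
For the data in (iii), $\eta$ is of the order of the Mach number $\eps$ and $M$ of the Reynolds number $R$. We have not optimized the exponent $250$. Our solutions are large in scale-invariant norms but have small amplitude, and we claim nothing about flows at speeds comparable to that of light.
\end{rmq}

\begin{rmq}
The data need no preparation: sound waves and an initial layer are allowed. Since $\vec u/u^0=m(1+O(|U|))$, the rescaled physical velocity converges to $v_m$. In Theorem \ref{th3d} one may take $T_*=\infty$ whenever the $H^1$ solution of the Navier-Stokes equations is global, for instance for all axisymmetric Schwartz data without swirl (see \cite{LR}).
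\end{rmq}

Let us verify that the hypotheses can be met. For the data, take $U_1^\eps=0$ and let $V^\eps(0)$ be the Fourier truncation of $v_0$ to $|\xi|\le\eps^{-1/2}$. Then $\eta^\eps=O(\eps^{1/2})$, both for $v_0\in L^2(\R^2)$ and for $v_0\in H^1(\R^3)$.

For the system, let $p=p(e)$, $\Pi^{\alpha\beta}=g^{\alpha\beta}+u^\alpha u^\beta$ and
\begin{gather*}
T_1^{\alpha\beta}=\mathcal A\,(u^\alpha u^\beta+p'\Pi^{\alpha\beta})+\mathcal Q^\alpha u^\beta+\mathcal Q^\beta u^\alpha-\nu\sigma^{\alpha\beta}-\nu_b\Pi^{\alpha\beta}\partial_\gamma u^\gamma,\\
\mathcal A=\tau_1\big(u^\gamma\partial_\gamma e+(e+p)\partial_\gamma u^\gamma\big),\qquad
\mathcal Q^\alpha=\tau_2\big((e+p)u^\gamma\partial_\gamma u^\alpha+\Pi^{\alpha\gamma}\partial_\gamma p\big),\\
\sigma^{\alpha\beta}=\Pi^{\alpha\gamma}\Pi^{\beta\delta}(\partial_\gamma u_\delta+\partial_\delta u_\gamma)-\tfrac2d\Pi^{\alpha\beta}\partial_\gamma u^\gamma,
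\end{gather*}
where $\tau_1,\tau_2,\nu>0$ and $\nu_b\ge0$ are smooth functions of $e$. Put $\nu_L=2\nu(1-\frac1d)+\nu_b$ and assume $\tau_1c_s^2>\nu_L$ at $\bar e$. For the conformal model of \cite{BDN} this is $\tau_1>4\nu$. With $k=|\xi|$ and $z=i\lambda k$, we find
\begin{gather*}
\det P=(\tau_2z^2+z+\nu k^2)^{d-1}\,k^2\big(c_s^2-\lambda^2+ikq_3(\lambda)+k^2q_4(\lambda)\big),\\
q_3=\lambda\big((\tau_1+\tau_2)(c_s^2-\lambda^2)+\nu_L\big),\qquad
q_4=\tau_1\tau_2(c_s^2-\lambda^2)^2-\nu_L(\tau_1\lambda^2+\tau_2c_s^2).
\end{gather*}
Both $c_s^2-\lambda^2$ and $q_4$ are positive at $\lambda=0$ and negative at the other two roots of $q_3$. Hence $q_4$ has four simple real roots $\lambda_j$, and no root $z$ is purely imaginary when $k>0$. As $k\to0$, the roots of the last factor are $-1/\tau_{1,2}+o(1)$ and $\pm ic_sk-\nu_Lk^2/2+O(k^3)$. They therefore stay in the left half-plane for all $k>0$. As $k\to\infty$, their real parts tend to $q_3(\lambda_j)/q_4'(\lambda_j)\neq0$. The first factor is that of the damped wave equation, so (S) holds.

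The characteristic speeds at rest are the $\lambda_j$ and $\pm\sqrt{\nu/\tau_2}$, the latter with $d-1$ transverse polarizations. By covariance, each pair of speeds $\pm\lambda$ of a nearby state gives a characteristic cone $(u^\alpha\zeta_\alpha)^2=\lambda^2\Pi^{\alpha\beta}\zeta_\alpha\zeta_\beta$ with the same kernel dimension. This cone meets every line $\R\times\{\omega\}$ twice. So (H) holds if the number of distinct speeds is constant near $\bar e$. This is the case when $q_4(\sqrt{\nu/\tau_2})\ne0$. It is always the case for conformal fluids, whose speeds do not depend on $e$.

\medskip
Three ingredients of our method come from \cite{H}, which builds on \cite{BNP}. The energy is written for the unknown corrected by its time derivative, as in $u+\eps\partial_tu$. A scale-invariant energy of arbitrary size is paired with a small energy of higher order, and a product of their powers keeps the amplitude small. Finally, the energy is modulated by the limit flow. We also use a corrected symmetrizer as in \cite{FS,S}, and the dispersion of sound as in \cite{DG,Da}.

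In \cite{H}, the power of the scale-invariant energy grows with the data. Here it is fixed. The reason is that, once sound has been shown to be small, we use the conservation of enstrophy on the relativistic solution itself. No Gronwall inequality then enters the planar existence proof.

Section \ref{sec2} is devoted to Theorem \ref{th2d}, and Section \ref{sec3} to Theorem \ref{th3d}.

\section{The planar case: proof of Theorem \ref{th2d}}\label{sec2}
The first subsection gives global existence and the second one convergence. The lemmas are proved for both $d=2$ and $d=3$, since Section \ref{sec3} needs them too.

\medskip\noindent\textbf{Notation.} We put $\Lambda=\sqrt{-\Delta}$ and $\omega=\xi/|\xi|$, and we identify Fourier multipliers with their symbols. On an interval $[0,T]$, we write $\|\cdot\|$ for the norm of $L^2(\R^d)$, $\|\cdot\|_2$ for that of $L^2_TL^2$, and
\[
\X=\X_T,\qquad \Y=L^4_TL^{\frac{2d}{d-1}},\qquad \Z=L^4_TL^{2d}.
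\]
Constants do not depend on $T$ unless we say so. The Sobolev and H\"older inequalities give
\begin{equation}\label{holder}
\|f\|_\Y\le C\|f\|_\X,\qquad \|fh\|_2\le\|f\|_\Z\|h\|_\Y .
\end{equation}
If $\partial_tf+Lf=\Lambda h$ and $|e^{-tL(\xi)}|\le Ce^{-c|\xi|^2t}$ on the spectrum of $f$, then Duhamel's formula and Young's inequality in time give
\begin{equation}\label{heat}
\|f\|_\X\le C\big(\|f(0)\|+\|h\|_2\big).
\end{equation}

\subsection{Global existence in $H^4\times H^3$}
Solving \eqref{sys} for $\partial_t^2U$, we obtain
\begin{equation}\label{solved}
\partial_t^2U=a^{j\beta}(U)\partial_j\partial_\beta U+a^\beta(U)\partial_\beta U+a(U)(\partial U,\partial U).
\end{equation}
Let $f$ be the right-hand side minus its linearization at $0$. Then $\U=(\Lambda U,\partial_tU)$ satisfies $\partial_t\U=F\U+(0,f)$, where $F(\xi)=i|\xi|F_1(0,\omega)+F_0(\omega)$ and
\[
iF_1(U,\omega)=\begin{pmatrix}0&I\\-a^{jk}(U)\omega_j\omega_k&ia^{j0}(U)\omega_j\end{pmatrix},\qquad
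F_0(\omega)=\begin{pmatrix}0&0\\ia^j(0)\omega_j&a^0(0)\end{pmatrix}.
\]
The eigenvalues of $F(\xi)$ are the roots of $\det P(\cdot,\xi)$. By (H), $F_1=\sum_j\lambda_j\pi_j$, with distinct real eigenvalues $\lambda_j$ and spectral projectors $\pi_j$ that are smooth in $(U,\omega)$.

The system is thus symmetrizable, and the classical local theory applies (\cite[Chapter 5]{T}; see also \cite{S}). It provides $r_0>0$ such that data with $\|U_0\|_{L^\infty}<r_0$ have a unique maximal solution on an interval $[0,T^{\max})$. Moreover $T^{\max}=\infty$ if the $H^4\times H^3$ norm stays bounded and $\|U\|_{L^\infty}$ stays below $r_0/2$.

\begin{lem}\label{linear}
There are $\kappa_0,\nu,\nu'>0$ and matrices $L,\Gamma,\QQ$, defined for $0<|\xi|\le\kappa_0$, such that
\begin{gather}
P(z,\xi)=(\Theta z+\Gamma)(z+L),\qquad \Gamma=I+O(|\xi|),\qquad L=A(i\xi)+O(|\xi|^2),\label{factor}\\
|e^{-tL}|\le Ce^{-c|\xi|^2t},\qquad |e^{-t\Theta^{-1}\Gamma}|\le Ce^{-ct},\label{decay}\\
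\QQ=\PP\QQ=\PP+O(|\xi|),\qquad \QQ L=|\xi|^2\D\QQ+O(|\xi|^3).\label{proj}
\end{gather}
Moreover $|e^{tF(\xi)}|\le Ce^{-c|\xi|^2t}$ on every bounded set of frequencies.
\end{lem}

\begin{proof}
Write $P=\Theta z^2+(I+P_1)z+A(i\xi)+P_2$, with $P_j$ homogeneous of degree $j$ in $i\xi$. By the implicit function theorem, the equation
\[
\Theta L^2-(I+P_1)L+A(i\xi)+P_2=0
\]
has a unique small solution for small $\xi$, and this solution is analytic. We have $L=A(i\xi)+L_2(\xi)+O(|\xi|^3)$, with $L_2$ real and quadratic. Taking $\Gamma=I+P_1-\Theta L$ gives \eqref{factor}.

By uniqueness, $L$ is equivariant under $O(d)$. So it preserves the transverse space $\{(0,m,0):m\perp\xi\}$, and acts there as a scalar $\nu|\xi|^2+O(|\xi|^3)$. It also preserves the orthogonal complement, on which $A(i\omega)$ has the simple eigenvalues $\pm ic_s$ and $0$. Hence $L$ is diagonalizable with bounded projectors. The eigenvalue issuing from $0$ is $\nu'|\xi|^2+O(|\xi|^3)$, and its left eigenvector with last entry $1$ is $l(\xi)=(0,0,1)+O(|\xi|)$. The numbers $\nu,\nu'$ are diagonal entries of $L_2(\omega)$ in a frame adapted to $\omega$, so they are real and independent of $\omega$.

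The eigenvalues of $-L$ are roots of $\det P$. Therefore (S) gives $\nu,\nu'>0$ and the first bound in \eqref{decay}. The second one follows from the assumption on $\Theta$. We obtain \eqref{proj} with $\QQ U=(0,\PP m,lU)$. All these multipliers preserve real functions.

Finally, let $P(\partial_t,\xi)\hat U=0$ with $|\xi|\le\kappa_0$. By \eqref{factor} and \eqref{decay}, $|(\partial_t+L)\hat U|\le Ce^{-ct}|\hat\U(0)|$. Duhamel's formula then bounds $|\xi||\hat U|$, and hence $|\partial_t\hat U|$, by $Ce^{-c|\xi|^2t}|\hat\U(0)|$. On compact sets of nonzero frequencies, the last claim follows from (S).
\end{proof}

Let $T<T^{\max}$. Our two energies and the amplitude are
\[
X_0=1+\|U\|_\X,\qquad X_1=X_1[U]=\|\partial U\|_{L^\infty_TH^3}+\|\nabla\partial U\|_{L^2_TH^2},\qquad
\delta=\|U\|_{L^\infty_TL^\infty}+X_1 .
\]
Note that $\eta\le X_1$ and $|\partial U|\le C\delta$. Let $\chi$ be the Fourier projection onto $|\xi|\le\kappa$, and put $\mu=\kappa^{1/8}$. In the remaining lemmas we assume
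\begin{equation}\label{standing}
\delta\le\kappa^3,\qquad 0<\kappa\le\kappa_0 ,
\end{equation}
where $\kappa_0<1$ will be decreased finitely many times, depending only on the system.

We shall meet the nonlinear terms $f$, $G=G(U)$, $b^\alpha=(B^{\alpha\beta}(U)-B^{\alpha\beta}(0))\partial_\beta U$ and, for a space derivative $\partial_x^\gamma$ of order $3$,
\[
f_\gamma=[\partial_x^\gamma,a^{j\beta}(U)]\partial_j\partial_\beta U+\partial_x^\gamma\big((a^\beta(U)-a^\beta(0))\partial_\beta U+a(U)(\partial U,\partial U)\big).
\]
They satisfy
\begin{equation}\label{tame}
\|\nabla f\|_2+\|f_\gamma\|_2+\|\nabla G\|_\X+\|b\|_\X\le C\delta X_1 .
\end{equation}
Indeed, $|\nabla G|+|b|\le C\delta|\partial U|$ gives the $L^\infty_TL^2$ bounds. Every term of $\nabla f$, $f_\gamma$, $\nabla^2G$ or $\nabla b$ is of one of two kinds. Either it is $O(|U||\nabla^j\partial U|)$ with $1\le j\le3$, and the bound is clear. Or it is a bounded function times at least two factors $\nabla^{j_l}\partial U$, with $j=\sum j_l\le3$. If $j\ge1$, the Gagliardo-Nirenberg inequalities bound its $L^2$ norm by $C\delta\|\nabla^j\partial U\|$. If $j=0$, we use $\|\partial U\|_{L^4_TL^4}^2\le CX_1^2$.

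\begin{lem}\label{high}
The high frequencies satisfy $X_1[(1-\chi)U]\le C(\eta+\kappa X_1)$.
\end{lem}

\begin{proof}
\textbf{Step 1: A symmetrizer.} We first work at $U=0$. As $|\xi|\to\infty$, the eigenvalues of $F(\xi)$ are $i|\xi|\lambda_j+z+o(1)$, where $z$ runs through the eigenvalues of $\pi_jF_0\pi_j$ on the range of $\pi_j$. By (S), the spectrum of $\bar F_0=\sum\pi_jF_0\pi_j$ therefore lies in the open left half-plane. Define the Hermitian matrices
\begin{gather*}
\Sigma=\sum_j\pi_j^*\pi_j>0,\qquad S_0=\int_0^\infty e^{t\bar F_0^*}\Sigma e^{t\bar F_0}\,dt>0,\\
\Xi=S_0F_0+F_0^*S_0,\qquad S_1=\sum_{j\ne k}\frac{i}{\lambda_k-\lambda_j}\pi_j^*\Xi\pi_k .
\end{gather*}
We have $\pi_j^*S_0\pi_k=0$ for $j\ne k$, and $\pi_j^*\Xi\pi_j=-\pi_j^*\pi_j$. Consequently
\begin{equation}\label{kawa}
\Xi+i(S_1F_1-F_1^*S_1)=-\Sigma .
\end{equation}
For $U$ near $0$, let $S(U,\omega)=\sum\pi_j(U,\omega)^*S_0(\omega)\pi_j(U,\omega)$. Then $S$ and $SF_1$ are Hermitian, and $S(0,\omega)=S_0$.

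\smallskip\noindent\textbf{Step 2: Top order.} We use the following consequence of Calder\'on's commutator theorem \cite{C}. For smooth symbols $s(U,\omega)$ and $s'(U,\omega)$, the operator $s(U,D)-s(0,D)$ has norm $O(\|U\|_{L^\infty})$ on $L^2$, while
\[
\big(s(U,D)s'(U,D)-(ss')(U,D)\big)\Lambda,\qquad \big(s(U,D)^*-s^*(U,D)\big)\Lambda,\qquad [\Lambda,s(U,D)]
\]
have norm $O(\|\nabla U\|_{L^\infty})$.

By \eqref{solved}, $\V=\partial_x^\gamma\U$ solves $\partial_t\V=iF_1(U,D)\Lambda\V+F_0\V+(0,f_\gamma)$. For a large fixed $\kappa_1$, the quantity
\[
\E=\re\big(S(U,D)\V,\V\big)+\big(S_1\Lambda^{-1}\mathbf 1_{\Lambda>\kappa_1}\V,\V\big)
\]
is equivalent to $\|\V\|^2$. We differentiate it in time, which is justified by Friedrichs mollifiers. Since $SF_1$ is Hermitian, the term pairing $S$ with $iF_1\Lambda$ is $O(\delta\|\V\|^2)$. So is the term containing $\partial_tS(U,D)$. In the other terms we replace $U$ by $0$ at the same cost; in the one containing $S_1$, we use that multiplication by $a^{j\beta}(U)-a^{j\beta}(0)$ has norm $O(\delta)$ on $H^{-1}$. Apart from the source, there remains a bounded Fourier multiplier, which by \eqref{kawa} equals $-\Sigma+O(\kappa_1^{-1})$ for $|\xi|>\kappa_1$. Hence
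\[
\frac{d\E}{dt}+c\,\E\le C\|\mathbf 1_{\Lambda\le\kappa_1}\V\|^2+C\|f_\gamma\|^2 .
\]
Put $\U'=\mathbf 1_{\kappa<\Lambda\le\kappa_1}\U$. Integrating in time and using \eqref{tame}, we get
\[
\|\nabla^3\U\|_{L^\infty_TL^2}+\|\nabla^3\U\|_2\le C\big(\eta+\kappa^2X_1+\|\U'\|_\X+\delta X_1\big).
\]
This controls the frequencies above $\kappa_1$.

\smallskip\noindent\textbf{Step 3: Middle frequencies.} By Lemma \ref{linear}, \eqref{heat}, \eqref{tame} and \eqref{standing},
\[
\|\U'\|_\X\le C\big(\eta+\kappa^{-2}\|\nabla f\|_2\big)\le C(\eta+\kappa X_1).\qedhere
\]
\end{proof}

At low frequencies we correct $U$ by its time derivative. Define
\[
\Phi=(\partial_t+L)\chi U,\qquad \Psi=\Gamma^{-1}(\Theta\Phi-\chi b^0),\qquad W=\chi U+\Psi,\qquad w=\QQ W .
\]
The function $W$ plays the part of $u+\eps\partial_tu$ in \cite{H}, and $w$ is its incompressible part. We also set
\[
K=1+\|U\|_\Z+\|w\|_\Z .
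\]
By \eqref{holder}, for $j=0,1$,
\begin{equation}\label{quad}
\|\nabla^jG\|_2\le CK\|\nabla^jU\|_\Y\le CKX_j,\qquad \|b\|_2\le CKX_1 .
\end{equation}

\begin{lem}\label{low}
We have $\|\Psi\|_\X\le CX_1$ and $\|\nabla^jW\|_\X\le CX_j$ for $j=0,1$. Furthermore
\begin{equation}\label{eqW}
\partial_tW+LW=-\chi\dv G+\Lambda r,\qquad \|r\|_2\le CKX_1,\quad \|\nabla r\|_2\le C(\eta+\delta X_1),
\end{equation}
and the two energies satisfy
\begin{equation}\label{energies}
X_0\le C\big(M+K+K\|U\|_\Y\big),\qquad X_1\le C\big(\eta+K\|\nabla U\|_\Y\big).
\end{equation}
\end{lem}

\begin{proof}
System \eqref{sys} reads $P(\partial_t,D)U=\partial_\alpha b^\alpha-\dv G$. With $h=\chi(\partial_jb^j-\dv G)$, the factorization \eqref{factor} gives $\partial_t\Psi+\Phi=\Gamma^{-1}h$. Therefore
\[
\partial_t\Psi+\Theta^{-1}\Gamma\Psi=\Gamma^{-1}h-\Theta^{-1}\chi b^0,\qquad \partial_tW+LW=L\Psi+\Gamma^{-1}h .
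\]
The first equation is exponentially damped by \eqref{decay}, and $\|\Psi(0)\|\le C\eta$. So \eqref{tame} and \eqref{quad} yield
\begin{equation}\label{psi}
\|\Psi\|_\X+\|\Phi\|_\X\le C(\eta+\delta X_1),\qquad \|\Psi\|_2\le CKX_1 .
\end{equation}
This implies the first claims. The second equation has the form \eqref{eqW} with $|\hat r|\le C(|\hat\Psi|+|\hat b|+|\xi||\hat G|)$, which gives the bounds on $r$.

Applying \eqref{heat} to $W$ and $\nabla W$, we find
\[
\|W\|_\X\le C\big(M+K\|U\|_\Y+KX_1\big),\qquad \|\nabla W\|_\X\le C\big(\eta+K\|\nabla U\|_\Y+\delta X_1\big).
\]
Since $\|(1-\chi)U\|_\X\le\kappa^{-1}X_1\le1$, the bound on $X_0$ follows. Since $\partial_t\chi U=\Phi-L\chi U$, \eqref{psi} and Lemma \ref{high} give $X_1\le C(\eta+\kappa X_1+\|\nabla W\|_\X)$. We absorb the terms $\kappa X_1$ and $\delta X_1$ by decreasing $\kappa_0$.
\end{proof}

The next lemma shows that, in the norm $\Y$ appearing in \eqref{energies}, only $w$ matters.

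\begin{lem}\label{sound}
We have $\|\PP U-w\|_\X\le C\kappa^2$ and
\[
\|U-w\|_\Y\le C\mu KX_0,\qquad \|\nabla(U-w)\|_\Y\le C(\eta+\mu KX_1).
\]
\end{lem}

\begin{proof}
Write $U-w=y+s$, with $y=(1-\chi)U-\Psi+(\PP-\QQ)W$ and $s=(1-\PP)W$. By \eqref{proj} and Lemmas \ref{high} and \ref{low},
\[
\|y\|_\X\le C\kappa^{-1}X_1\le C\kappa^2,\qquad \|\nabla y\|_\X\le C(\eta+\kappa X_1).
\]
As $\PP U-w=\PP y$, it remains to estimate the sound wave $s$. The projector $\PP$ commutes with $A(\nabla)$. So \eqref{factor}, \eqref{quad} and \eqref{eqW} give
\[
\partial_ts+A(\nabla)s=\Lambda h,\qquad \|\nabla^js\|_\X+\|\nabla^jh\|_2\le CKX_j\quad(j=0,1),
\]
for a new function $h$.

On the range of $1-\PP$, the group $e^{-tA(\nabla)}$ is a combination of $e^{\pm ic_st\Lambda}$ with bounded multipliers. Let $q=8$ if $d=2$ and $q=6$ if $d=3$. For $\varphi$ with spectrum in $\{\lambda/2<|\xi|\le\lambda\}$, the Strichartz estimate \cite{GV} states that
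\[
\|e^{\pm ic_st\Lambda}\varphi\|_{L^q(\R;L^{2d/(d-1)})}\le C\lambda^{\frac12-\frac1q}\|\varphi\| .
\]
Let $s_\lambda,h_\lambda$ be the projections of $s,h$ onto this shell, with $\lambda\in2^{-\mathbb N}\kappa$. On an interval $I$ of length at most $\lambda^{-2}$, Duhamel's formula and H\"older's inequality give
\[
\|s_\lambda\|_{L^4(I;L^{2d/(d-1)})}\le C\lambda^{\frac1q}\Big(\inf_{t\in I}\|s_\lambda(t)\|+\|h_\lambda\|_{L^2(I;L^2)}\Big).
\]
Cut $[0,T]$ into intervals of length $\lambda^{-2}$ and one shorter interval. On the former the infimum is at most $2\|\nabla s_\lambda\|_{L^2(I;L^2)}$, and on the latter it is at most $\|s\|_\X$. Summing over the intervals, we obtain $\|s_\lambda\|_\Y\le C\lambda^{1/8}(\|s\|_\X+\|h\|_2)$. Summing over $\lambda$ gives $\|s\|_\Y\le C\mu KX_0$. The same argument applied to $\nabla s$ gives $\|\nabla s\|_\Y\le C\mu KX_1$.
\end{proof}

\begin{lem}\label{inc}
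The function $w=\chi\PP w$ satisfies $\|w(0)\|\le CM$, $\|\nabla w(0)\|\le C\eta$ and
\begin{equation}\label{eqw}
\partial_tw+\chi\PP(w_m\cdot\nabla w)-\D\Delta w=\Lambda r',
\end{equation}
where
\begin{equation}\label{rest}
\|r'\|_2\le C\mu K^2X_0,\qquad \|\nabla r'\|_2\le CK\eta+C\big(\mu K^2+\|U-w\|_\Z\big)X_1 .
\end{equation}
\end{lem}

\begin{proof}
The initial bounds follow from $\|\Psi(0)\|\le C\eta$. By the form of $G_2$, we have $\PP\dv G_2(w)=\PP(w_m\cdot\nabla w)$. Applying $\QQ$ to \eqref{eqW} and using \eqref{proj}, we get \eqref{eqw} with
\[
\|\nabla^jr'\|_2\le C\Big(\|\nabla^{j+2}W\|_2+\|\nabla^jr\|_2+\|\nabla^{j+1}G\|_2+\big\|\nabla^j\big(G(U)-G_2(w)\big)\big\|_2\Big).
\]
The first three terms are at most $CKX_1$ if $j=0$, and at most $C(\eta+\kappa X_1)$ if $j=1$. The cubic part $G(U)-G_2(U)$ contributes $C\delta KX_j$. Finally, $G_2(U)-G_2(w)$ is bilinear in $U-w$ and $U+w$. By \eqref{holder}, it contributes $CK\|U-w\|_\Y$ if $j=0$, and
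\[
CK\|\nabla(U-w)\|_\Y+C\|U-w\|_\Z X_1
\]
if $j=1$. Lemma \ref{sound} and \eqref{standing} now give \eqref{rest}.
\end{proof}

\paragraph{Globalization.}
Let $d=2$, so that $\Y=\Z$. We may suppose $\eta>0$, since otherwise $U=0$. Choose
\[
\kappa=\eta^{\frac4{25}},\qquad\text{so that}\qquad \mu=\eta^{\frac1{50}},\quad \eta^{\frac12}=\mu\kappa^3,\quad \mu M^5\le c_0^{\frac1{50}} .
\]
Let $C_*\ge2$ be a constant to be fixed, and let $T<T^{\max}$ be such that
\begin{equation}\label{boot}
K\le C_*M,\qquad X_0\le C_*M^2,\qquad X_1\le C_*M^3\eta .
\end{equation}
This holds for small $T$. Below, the constants $C$ do not depend on $C_*$, and $c_0$ is small in terms of $C_*$.

The inequality $\|U\|_{L^\infty}^2\le C\|U\|\|\nabla^2U\|$ gives
\[
\delta\le CC_*M^3\eta^{\frac12}=CC_*\mu M^3\kappa^3\le\kappa^3 .
\]
So \eqref{standing} holds, and Lemmas \ref{sound} and \ref{inc} give $\|U-w\|_\Y+\|r'\|_2\le CC_*^3\mu M^4\le1$. When we test \eqref{eqw} with $w$, the transport term vanishes. Hence $\|w\|_\X\le CM$. By \eqref{holder} and \eqref{energies},
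\begin{equation}\label{first}
K\le CM,\qquad X_0\le CM^2 .
\end{equation}
With these bounds, Lemma \ref{sound} and \eqref{rest} yield $\|\nabla r'\|_2\le CM\eta+C\mu M^3X_1$.

Next we test \eqref{eqw} with $-\Delta w$, one component at a time. In the plane, $\int(w_m\cdot\nabla w_m)\cdot\Delta w_m\,dx=0$, and therefore
\[
\|\nabla w_m\|_\X\le C\big(\eta+\|\nabla r'\|_2\big).
\]
For the scalar, an integration by parts and Ladyzhenskaya's inequality give
\[
\Big|\int(w_m\cdot\nabla w_\vartheta)\Delta w_\vartheta\,dx\Big|\le C\|\nabla w_m\|\,\|\nabla w_\vartheta\|\,\|\Delta w_\vartheta\| .
\]
Since $\|\nabla w_\vartheta\|_2\le CM$, we deduce $\|\nabla w_\vartheta\|_\X\le C(\eta+M\|\nabla w_m\|_\X+\|\nabla r'\|_2)$. Altogether,
\[
\|\nabla w\|_\X\le CM^2\eta+C\mu M^4X_1 .
\]
Inserting this bound and Lemma \ref{sound} in \eqref{energies}, we find
\[
X_1\le CM^3\eta+C\mu M^5X_1,\qquad\text{hence}\qquad X_1\le CM^3\eta .
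\]

Fix $C_*$ larger than twice the constants in this estimate and in \eqref{first}, and then fix $c_0$. We have shown that \eqref{boot} implies the same bounds with $C_*/2$. The three quantities are continuous in $T$, so \eqref{boot} holds for all $T<T^{\max}$. The $H^4\times H^3$ norm is then bounded and $\|U\|_{L^\infty}\le\kappa^3<r_0/2$. Thus $T^{\max}=\infty$, which proves (i).

\subsection{Convergence towards incompressible flows}
We now modulate the energy of $w$ by a solution of the limit system.

\begin{lem}\label{mod}
Assume \eqref{standing}, and put $\rho=\|\PP U_0-v_0\|+\mu K^2X_0$. If $v\in\X\cap\Z$ solves \eqref{ns}, then
\begin{equation}\label{modns}
\|w-v\|_\X+\|\PP U-v\|_\X+\|U-v\|_\Y\le C\rho\,e^{C\|v\|_\Z^4}.
\end{equation}
If instead $v\in L^\infty_TH^3$ solves \eqref{ns} with $\D=0$, then
\begin{equation}\label{modeuler}
\|\PP U-v\|_{L^\infty_TL^2}\le C\big(\rho+\|\nabla v\|_2\big)\exp\big(\|\nabla v\|_{L^1_TL^\infty}\big).
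\end{equation}
\end{lem}

\begin{proof}
We first remove the cutoff from \eqref{eqw}. This replaces $r'$ by $r''=r'+\Lambda^{-1}(1-\chi)\PP(w_m\cdot\nabla w)$, and
\[
\|r''\|_2\le\|r'\|_2+C\kappa^{-1}KX_1\le C\rho .
\]
Let $y=w-v$, so that $\|y(0)\|\le C\rho$ by Lemma \ref{sound}. In the first case, $\partial_ty\in L^2_T\dot H^{-1}$ by \eqref{holder}, and the modulated energy satisfies
\[
\frac12\frac d{dt}\|y\|^2+(\D\nabla y,\nabla y)=-\int(y_m\cdot\nabla v)\cdot y\,dx+(r'',\Lambda y).
\]
As $y=\PP y$, we have $(\D\nabla y,\nabla y)\ge\min(\nu,\nu')\|\nabla y\|^2$. After an integration by parts, the integral is bounded by
\[
C\|v\|_{L^{2d}}\|y\|^{\frac12}\|\nabla y\|^{\frac32}.
\]
Young's inequality then gives
\[
\frac d{dt}\|y\|^2+c\|\nabla y\|^2\le C\|v\|_{L^{2d}}^4\|y\|^2+C\|r''\|^2 .
\]
Gronwall's lemma and Lemma \ref{sound} imply \eqref{modns}. In the second case, the identity has the additional term $-(\D\nabla v,\nabla y)$ on its right-hand side. We treat it like the term containing $r''$, and we bound the integral by $\|\nabla v\|_{L^\infty}\|y\|^2$. This gives \eqref{modeuler}.
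\end{proof}

\paragraph{Conclusion.}
Let $d=2$. By \eqref{first}, $\mu K^2X_0\le CM^4\eta^{1/50}$. The finite-energy solution of \eqref{ns} is global and unique, with $\|v\|_\Z\le C\|v\|_{\X_\infty}\le C\|v_0\|$ (see \cite{LR}). So \eqref{modns} gives \eqref{error}. We apply \eqref{error} to $U^\eps$ and to $\eps v(\eps^2t,\eps x)$, which also solves \eqref{ns}. The norms of $L^2(\R^2)$, $\X_\infty$ and $L^4(\R_+\times\R^2)$ are invariant under \eqref{scaling}, and (ii) follows.

In (iii), let the constants depend on $V_0$. Then $M\le CR$ and $\eta\le C\eps$, so (i) applies and $\mu K^2X_0\le C$. The Euler solution $v^E$ is global and locally bounded in time with values in $H^3$ (see \cite{MB}). Its rescaling $v(t,x)=\eps v^E(\eps^2t/R,\eps x/R)$ solves the same system with data $\PP U_0$. On $[0,TR/\eps^2]$ it satisfies
\[
\|\nabla v\|_{L^1L^\infty}\le C_T,\qquad \|\nabla v\|_2\le C_TR^{\frac12}.
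\]
By \eqref{modeuler}, $\|\PP U-v\|\le C_TR^{1/2}$ on this interval. The left-hand side equals $R\,\|\PP V-v^E\|$ at the corresponding time. This completes the proof of Theorem \ref{th2d}.

\section{The case of three space dimensions: proof of Theorem \ref{th3d}}\label{sec3}
The $L^2$ norm is no longer scale invariant, and enstrophy is no longer conserved. We therefore use the modulated energy inside the continuation argument, in order to bound $K$.

Write $U=U^\eps$ and $v_\eps(t,x)=\eps v(\eps^2t,\eps x)$. Constants may now depend on $v$ and on the bounds assumed for the data. We shall use the Gagliardo-Nirenberg inequality
\begin{equation}\label{gn}
\|f\|_\Z\le C\|f\|_\Y^{\frac12}\|\nabla f\|_\Y^{\frac12}.
\end{equation}
By scaling, on every interval $[0,T]\subset[0,T_*/\eps^2)$,
\begin{gather*}
M+\|v_\eps\|_\X\le C\eps^{-\frac12},\qquad \eta+\|\nabla v_\eps\|_\X\le C\eps^{\frac12},\\
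\|v_\eps\|_\Z\le C,\qquad \|\PP U_0-v_\eps(0)\|=o(\eps^{-\frac12}).
\end{gather*}

\subsection{Comparison with the Navier-Stokes solution}
Choose $\kappa=\eps^{1/8}$. Let $C_*$ be large, and let $T<\min(T^{\max},T_*/\eps^2)$ be such that
\begin{equation}\label{boot3}
X_0\le C_*\eps^{-\frac12},\qquad X_1\le C_*\eps^{\frac12}.
\end{equation}
This holds for small $T$. As before, $C$ does not depend on $C_*$. The symbol $o$ refers to $\eps\to0$ with $C_*$ fixed, uniformly in $T$.

Since $\|U\|_{L^\infty}\le C\|\nabla U\|_{H^1}$, we have $\delta\le CC_*\eps^{1/2}$, so \eqref{standing} holds for small $\eps$. By \eqref{gn} and Lemma \ref{low}, $K\le CC_*$. Lemma \ref{mod}, applied to $v_\eps$, then gives
\begin{equation}\label{close}
\|w-v_\eps\|_\X+\|\PP U-v_\eps\|_\X+\|U-v_\eps\|_\Y=o(\eps^{-\frac12}).
\end{equation}
The gradients of $U$, $w$ and $v_\eps$ are bounded in $\Y$ by $CC_*\eps^{1/2}$. So \eqref{gn} yields
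\begin{equation}\label{close2}
\|w-v_\eps\|_\Z+\|U-v_\eps\|_\Z=o(1).
\end{equation}
In particular, for small $\eps$ we have $K\le C$ and $\|U\|_\Y\le C\eps^{-1/2}$. By \eqref{energies}, $X_0\le C\eps^{-1/2}$.

\subsection{Globalization and conclusion}
We test \eqref{eqw} with $-\Delta w$. The transport term is bounded by $C\|w\|_{L^6}\|\nabla w\|^{1/2}\|\Delta w\|^{3/2}$, so
\[
\frac d{dt}\|\nabla w\|^2+c\|\Delta w\|^2\le C\|w\|_{L^6}^4\|\nabla w\|^2+C\|\nabla r'\|^2 .
\]
By \eqref{rest} and \eqref{close2}, $\|\nabla r'\|_2\le C\eta+o(1)X_1$. As $K\le C$, Gronwall's lemma gives the same bound for $\|\nabla w\|_\X$. Lemma \ref{sound} and \eqref{energies} then imply
\[
X_1\le C\eta+o(1)X_1,\qquad\text{hence}\qquad X_1\le C\eps^{\frac12}.
\]

Fix $C_*$ larger than twice the constants obtained for $X_0$ and $X_1$, and then take $\eps$ small. By continuity, \eqref{boot3} holds for all $T<\min(T^{\max},T_*/\eps^2)$. The continuation criterion gives $T^{\max}\ge T_*/\eps^2$.

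Finally, under \eqref{scaling}, the $\X$ and $\Y$ norms of $U^\eps$ are $\eps^{-1/2}$ times those of $V^\eps$, and the $\Z$ norms agree. So \eqref{close} and \eqref{close2} are the convergences stated in Theorem \ref{th3d}.

\end{document}
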